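\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\PolSat}{\textnormal{\textsc{PolSat}}}
\newcommand{\PolEqv}{\textnormal{\textsc{PolEqv}}}
\newcommand{\SAT}{\textnormal{\textsc{3SAT}}}
\newcommand{\Ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\po}[1]{\mathbf{#1}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Hardness of equations in solvable groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Idziak, Kawa\l{}ek, Krzaczkowski and Wei\ss{} proved that, under the Exponential Time Hypothesis, equation satisfiability and polynomial equivalence over a finite solvable group of Fitting length $d\geq 3$ need time $2^{\Omega(\log^{d-1}\ell)}$. We give a short proof from first principles, which computes with normal subgroups instead of elements. It consists of one unconditional reduction from \SAT{} that works in the same way for every such group. Hence it also yields lower bounds under the weaker Satisfiability Hypothesis.
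\end{abstract}

\section{Introduction}

A polynomial over a finite group $G$ is a product of variables, inverses of variables and constants from $G$. The problem $\PolSat(G)$ asks whether a given polynomial takes the value $1$ somewhere, and $\PolEqv(G)$ asks whether it does so everywhere. For nilpotent groups both problems are in $\mathsf{P}$ \cite{GR02,BL05}. For non-solvable groups the first is $\mathsf{NP}$-complete and the second is $\mathsf{coNP}$-complete \cite{GR02,HLMS07}.

Between these extremes an important parameter is the Fitting length of $G$, the least number of factors in a series of normal subgroups from $1$ to $G$ with all factors nilpotent. Many groups of Fitting length two admit polynomial time algorithms \cite{FH20}. The first lower bounds for solvable groups, based on the Exponential Time Hypothesis (ETH), were found in 2020. Wei\ss{} \cite{Weiss20} handled Fitting length at least four and some groups of Fitting length three, while Idziak, Kawa\l{}ek and Krzaczkowski \cite{IKK20} handled $S_4$. The four authors then obtained the general statement, in which $\ell$ is the length of the input.

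\begin{theorem}[{\cite[Theorem 1]{IKKW}}]\label{thm:main}
Let $G$ be a finite solvable group of Fitting length $d\geq 3$. Under ETH there is an $\varepsilon>0$ such that neither $\PolSat(G)$ nor $\PolEqv(G)$ can be decided in time $\Oh(2^{\varepsilon\log^{d-1}\ell})$.
\end{theorem}

Later work addresses Fitting length two \cite{IKKW22,IKK25} and analogues for Maltsev algebras \cite{Kom21}. We know of no proof of the full theorem other than the original one.

Subexponential algorithms for \SAT{}, refuting ETH, were announced in October 2026; see the account in \cite{MIT26}. They make Theorem~\ref{thm:main} vacuous if it is read literally. We make no use of them. What we prove is the unconditional reduction that gives the theorem its content, with the same bound as in \cite{IKKW}.

\begin{theorem}\label{thm:red}
Let $G$ be a finite solvable group of Fitting length $d\geq 3$. There is an element $h\neq 1$ of $G$ such that every 3-CNF formula $\Phi$ with $m$ clauses can be turned, in time $2^{\Oh(m^{1/(d-1)})}$, into a polynomial $\po p_\Phi$ over $G$ that takes the value $h$ if $\Phi$ is satisfiable, and is identically $1$ if it is not.
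\end{theorem}

Besides Theorem~\ref{thm:main}, this gives a bound under the Satisfiability Hypothesis (SH) of Stearns and Hunt \cite{SH90}, which the new algorithms do not affect.

\begin{corollary}\label{cor:sh}
Let $G$ and $d$ be as above and let $s<d-1$. Under SH, neither $\PolSat(G)$ nor $\PolEqv(G)$ can be decided in time $2^{\Oh(\log^{s}\ell)}$.
\end{corollary}

The proof in \cite{IKKW} represents truth values by cosets and has to keep iterated commutators of elements inside the right cosets. On the lower levels of the Fitting series this takes Baer's theorem on Engel elements and an induction along a central series. On the top level it takes a passage to a subgroup whose top Fitting factor is abelian, and then a module argument on a chief factor. Finally, either graph coloring or \SAT{} is encoded, depending on the index of a centralizer. None of these steps occurs below. Our truth values are normal subgroups, and the structure theory is replaced by choosing one minimal subgroup $K$ and one maximal subgroup $H$.

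Several ingredients come from earlier work, although we prove all of them here. Inducing subgroups by polynomials goes back to Goldmann and Russell \cite{GR02}. Splitting a long conjunction along the Fitting series is the plan of \cite{IKK20,Weiss20,IKKW}; for modular circuits the corresponding trade-off appears in \cite{BBR94}. Our $K$ is the subgroup chosen in \cite{IKKW}. The closest argument is that of Wei\ss{} \cite{Weiss20}, who already reaches commutators of normal closures through conjugating variables, and whose Lemma~19 supplies a pair $K,H$ in a similar role. His reduction is from coloring and misses groups such as $S_4$. What we add is to define $H$ by maximality alone, and to encode a clause by normal subgroups generated by $H$ and three shifted variables. This provides disjunctions at no cost, so the structure of $G/H$ no longer matters.

\section{Preliminaries}

\paragraph{Complexity hypotheses.}
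In a 3-CNF formula every clause has three literals, not necessarily distinct, and every variable occurs in some clause. The number of clauses is $m\geq 1$. By the Sparsification Lemma \cite{IPZ01}, ETH is equivalent to the existence of a $\delta>0$ such that \SAT{} cannot be decided in time $\Oh(2^{\delta m})$. Similarly, SH is equivalent to the statement that for no $\alpha<1$ can \SAT{} be decided in time $2^{\Oh(m^\alpha)}$ \cite[Lemma 2.1]{MIT26}.

\paragraph{Groups and commutators.}
We fix a finite group $G$ and put $c=|G|$. Constants hidden in $\Oh(\cdot)$ may depend on $G$. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$, and $\Ncl{X}$ is the normal closure of $X\subseteq G$. The letters $A,B,H,K,M,S$ always denote normal subgroups of $G$.

The commutator $[A,B]=[B,A]$ is normal in $G$, lies in $A\cap B$, and is monotone in both arguments. So the chain $A\geq[A,B]\geq[[A,B],B]\geq\cdots$ decreases strictly until it becomes constant, which takes fewer than $c$ steps. We denote its last term by
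\[
A\circ B=[\cdots[[A,\underbrace{B],B],\dots,B}_{c}].
\]
The operation $\circ$ is monotone in both arguments, and
\begin{equation}\label{eq:stable}
A\circ B\leq [A,B]\leq A\cap B,\qquad [A\circ B,B]=[A\circ B,G]=A\circ B.
\end{equation}
The equalities hold because $A\circ B=[A\circ B,B]\leq[A\circ B,G]\leq A\circ B$.

Repeated uses of $\circ$ are bracketed from the left. Each use can only shrink the left operand, and repeating the same right operand changes nothing. Thus
\begin{equation}\label{eq:and}
S\circ B_1\circ\dots\circ B_k\leq S\circ B_j\quad(1\leq j\leq k),\qquad
S\circ B\circ\dots\circ B=S\circ B.
\end{equation}

\paragraph{Fitting length.}
Put $\rho(B)=G\circ B$, and let $\rho^t$ be the $t$-th iterate of this monotone map. Since $\rho(B)$ contains the term $B\circ B$ of the lower central series of $B$, the quotient $B/\rho(B)$ is nilpotent. So the series $G\geq\rho(G)\geq\dots\geq\rho^{d-1}(G)$ has $d-1$ nilpotent factors, and therefore
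\begin{equation}\label{eq:fit}
\rho^{d-1}(G)\neq 1\quad\text{if $G$ has Fitting length $d$.}
\end{equation}

\paragraph{Polynomials and inducible subgroups.}
The length of a polynomial is its length as a word in constants, variables and inverses of variables. Counting bits instead would change $\log\ell$ only by a constant factor. We distinguish the \emph{main} variables $x_1,\dots,x_n$ from all others, which are \emph{auxiliary}. For $\bar g\in G^n$, let $\po p[\bar g]$ be the set of values of $\po p$ when $\bar x=\bar g$ and the auxiliary variables range over $G$.

Let $A=A(\bar g)$ be a normal subgroup depending on $\bar g$. We say that $\po p$ \emph{induces} $A$ if $\po p[\bar g]=A(\bar g)$ for all $\bar g\in G^n$. For instance, a single auxiliary variable induces $G$. Put $\lambda=8c(c+3)$.

\begin{lemma}\label{lem:induce}
Let $\po p$ induce $A$, and let $B(\bar g)=\Ncl{\po q_1[\bar g]\cup\dots\cup\po q_r[\bar g]}$ with $1\leq r\leq c+3$. Suppose that $\po p$ and all $\po q_i$ have length at most $L$, where $L\geq1$. Then $[A,B]$ is induced by a polynomial of length at most $\lambda L$, and $A\circ B$ by one of length at most $\lambda^cL$.
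\end{lemma}

\begin{proof}
Consider the polynomial
\[
\prod_{j=1}^{c}\ \prod_{i=1}^{r}\ [\po p_{ij},\,\po q_{ij}^{\,z_{ij}}],
\]
where the $\po p_{ij}$ and $\po q_{ij}$ are copies of $\po p$ and $\po q_i$ with pairwise disjoint sets of auxiliary variables, and the $z_{ij}$ are new auxiliary variables. Its length is at most $cr(4L+4)\leq\lambda L$.

Fix $\bar g$, and let $T$ be the set of all $[a,b^z]$ with $a\in A$, $b\in\bigcup_i\po q_i[\bar g]$ and $z\in G$. This subset of $[A,B]$ is closed under conjugation, so $\langle T\rangle$ is normal. Modulo $\langle T\rangle$, the group $A$ commutes with the generators $b^z$ of $B$. Hence $\langle T\rangle=[A,B]$.

Every value of our polynomial lies in $\langle T\rangle$. Conversely, every element of $\langle T\rangle$ is a product of at most $c$ elements of $T$, since the prefixes of a shortest such product have distinct values. Each of the $c$ inner products can independently take any value in $T$, including $1$: give $\po p_{ij}$ the value $1$ in all factors but one. So the polynomial induces $[A,B]$. For $A\circ B$, repeat the construction $c$ times.
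\end{proof}

\section{Proof of Theorem \ref{thm:main}}

From now on $G$ is solvable of Fitting length $d\geq3$. We shall read a normal subgroup $H$ as \emph{false}, and all normal subgroups properly containing it as \emph{true}. The join of normal subgroups is then a disjunction. For a conjunction we use $\circ$ and a second subgroup $K$, which survives every true operand but is made smaller by the false one.

\begin{lemma}\label{lem:KH}
There are normal subgroups $K$ and $H\neq G$ such that
\begin{enumerate}
\item[(a)] $[K,G]=K$ and $\rho^{d-2}(K)\neq1$,
\item[(b)] $K\circ A=K$ for every normal subgroup $A>H$,
\item[(c)] $\rho^{d-2}(K\circ H)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\rho(G)$ satisfies (a) by \eqref{eq:stable} and \eqref{eq:fit}. Let $K$ be minimal among the normal subgroups satisfying (a). Since $[K,1]=1\neq K$, we can choose $H$ maximal among the normal subgroups with $[K,H]\neq K$. Then $H\neq G$ by (a), and (b) holds by maximality. Finally, by \eqref{eq:stable}, the subgroup $M=K\circ H$ satisfies $M\leq[K,H]<K$ and $[M,G]=M$. So the minimality of $K$ gives (c).
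\end{proof}

For example, $G=S_4$ has $K=H=A_4$, and $K\circ H$ is the Klein four-group.

Take the complete $k$-ary tree of height $d-1$, and label its $k^{d-1}$ leaves by normal subgroups containing $H$. An inner node whose children have labels $B_1,\dots,B_k$ receives the label
\[
K\circ B_1\circ\dots\circ B_k\quad\text{if its height is $1$},\qquad
G\circ B_1\circ\dots\circ B_k\quad\text{otherwise}.
\]
This tree computes a conjunction.

\begin{lemma}\label{lem:tree}
The root has label $1$ if some leaf has label $H$, and label $\rho^{d-2}(K)$ otherwise.
\end{lemma}

\begin{proof}
Consider a node of height $t\geq1$. We claim that its label is contained in $\rho^{t-1}(K\circ H)$ if some leaf below it has label $H$, and equals $\rho^{t-1}(K)$ otherwise. For $t=1$ this follows from \eqref{eq:and} and Lemma~\ref{lem:KH}(b). The step from $t$ to $t+1$ is \eqref{eq:and} with $S=G$, together with the monotonicity of $\rho$. Now put $t=d-1$ and use Lemma~\ref{lem:KH}(c).
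\end{proof}

It remains to place the clauses of a formula at the leaves.

\begin{proof}[Proof of Theorem \ref{thm:red}]
Fix $h\neq1$ in $\rho^{d-2}(K)$, and let $\Phi$ have variables $X_1,\dots,X_n$ and $m$ clauses. Call an element of $G$ false if it lies in $H$, and true otherwise. In this way each $\bar g\in G^n$ encodes a truth assignment, and all assignments arise because $H\neq G$.

For each clause, with variables $X_u,X_v,X_w$ say, and each triple $(a_1,a_2,a_3)\in G^3$ whose truth values make its three literals false, list the subgroup
\begin{equation}\label{eq:leaf}
A(\bar g)=\Ncl{H\cup\{a_1^{-1}g_u,\ a_2^{-1}g_v,\ a_3^{-1}g_w\}}.
\end{equation}
If $A(\bar g)=H$, then $g_u,g_v,g_w$ lie in the cosets $a_1H,a_2H,a_3H$, so $\bar g$ violates the clause. Conversely, if $\bar g$ violates the clause, then $(g_u,g_v,g_w)$ is itself one of the triples, and for this triple $A(\bar g)=H$. Thus $\bar g$ satisfies $\Phi$ exactly when no listed subgroup equals $H$.

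The list has between $m$ and $c^3m$ entries. Put $k=\lceil(c^3m)^{1/(d-1)}\rceil$, repeat entries until there are $k^{d-1}$, and use them as the leaf labels. By Lemma~\ref{lem:tree}, the label of the root contains $h$ if $\bar g$ satisfies $\Phi$, and is $1$ otherwise. So any polynomial inducing this label can serve as $\po p_\Phi$.

Lemma~\ref{lem:induce} provides such a polynomial. First, $K=[G,K]$ is induced by a polynomial of length at most $\lambda$: take the elements of $K$ as the $\po q_i$. Next, each leaf label \eqref{eq:leaf} is the normal closure of the values of at most $c+3$ polynomials of length at most $2$, namely the elements of $H$ and $a_1^{-1}x_u$, $a_2^{-1}x_v$, $a_3^{-1}x_w$. Each inner label arises from $K$ or $G$ by $k$ uses of $\circ$; above height $1$ we apply the lemma with $r=1$ and the polynomial of a child as $\po q_1$. By induction, the labels at height $t$ are induced by polynomials of length at most $\lambda^{1+ckt}$. Hence $\po p_\Phi$ has length at most
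\[
\lambda^{1+ck(d-1)}=2^{\Oh(m^{1/(d-1)})}.
\]
The objects $K$, $H$ and $h$ depend only on $G$, and the construction merely copies and inverts words and renames variables. It therefore runs in time polynomial in this bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:sh}]
The formula $\Phi$ is satisfiable if and only if $\po p_\Phi h^{-1}$ is a positive instance of $\PolSat(G)$, and also if and only if $\po p_\Phi$ is a negative instance of $\PolEqv(G)$. Both instances have $\log\ell\leq Cm^{1/(d-1)}$ for a constant $C$. An algorithm for either problem with running time $\Oh(2^{\varepsilon\log^{s}\ell})$ would thus decide \SAT{} in time
\[
2^{\Oh(m^{1/(d-1)})}+\Oh\bigl(2^{\varepsilon C^s m^{s/(d-1)}}\bigr).
\]
For $s=d-1$ and $\varepsilon=\delta/C^{d-1}$ this is $\Oh(2^{\delta m})$, because $d\geq3$, and so contradicts ETH. For $0<s<d-1$ and any $\varepsilon>0$ it is $2^{\Oh(m^\alpha)}$ with $\alpha=\max\{1,s\}/(d-1)<1$, and so contradicts SH. The case $s\leq0$ follows a fortiori.
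\end{proof}

\section{Conclusion}

The Fitting length entered the proof only through the inequality $\rho^{d-1}(G)\neq1$. The price of working with subgroups is that $\po p_\Phi$ has about as many variables as letters, whereas the polynomials of \cite{IKKW} need just one variable for each vertex or Boolean variable. This makes no difference for bounds in terms of $\ell$.

Our argument gives no upper bounds, and we do not know whether the exponent in Corollary~\ref{cor:sh} is sharp even for the smallest group it covers; see \cite{AG25} for work on this group.

\begin{problem}
Can $\PolSat(S_4)$ be decided in time $2^{\Oh(\log^2\ell)}$?
\end{problem}

\end{document}
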